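# A short proof of "H = W" in infinite dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Yu, Zhang, Zhang and Zhao proved that smooth functions are dense in the Gaussian Sobolev spaces of every open subset of $\ell^2$. We give a short, self-contained proof of their theorem in its full form. It uses no compact truncation and no partition of unity: the approximant is a telescoping series that terminates on every bounded set staying away from the boundary. The same tools give a short proof of their companion theorem on the density of cylindrical functions.

## 1. The theorems

### Setting

Let $X=\ell^2$ and fix $a=(a_i)\in X$ with all $a_i>0$. Let $P$ be the Gaussian measure on $X$ whose coordinates are independent and centred, with variances $a_i^2$.

We identify $\mathbb R^n$ with the span of the first $n$ basis vectors and write $\pi_n$ for the orthogonal projection onto it. Functions on $\mathbb R^n$ are regarded as functions on $X$ through $\pi_n$. The space of *cylindrical functions* is
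$$\mathcal C=\operatorname{span}\bigcup_n C_c^\infty(\mathbb R^n).$$

Let $O\subset X$ be nonempty and open. The function
$$d(x)=\min\{1,\operatorname{dist}(x,X\setminus O)\}$$
is $1$-Lipschitz. We write $S\Subset O$ if $S$ is bounded and $\inf_S d>0$. No compactness is implied.

Multi-indices $\alpha$ have finitely many nonzero entries. The test space $\mathcal D(O)$ consists of the functions $\phi$ on $O$ with continuous partial derivatives of all orders such that $\{\phi\ne0\}\Subset O$ and
$$\sup_O\Big(|\partial^\alpha\phi|+\sum_i|\partial_i\partial^\alpha\phi|^2\Big)<\infty\qquad\text{for every }\alpha .$$
This is the class $C^\infty_{0,F^\infty}(O)$ of [9]. With $\delta_i=\partial_i-x_i/a_i^2$, weak derivatives are defined by
$$\int_O f\,\delta^\alpha\phi\,dP=(-1)^{|\alpha|}\int_O\partial^\alpha f\;\phi\,dP\qquad(\phi\in\mathcal D(O)).\tag{1}$$

Fix $m\in\mathbb N$ and $p,q\in[1,\infty)$. Let $W$ be the space of functions $f$ that have weak derivatives in $L^p(O,P)$ up to order $m$ and finite norm
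$$\bigg(\int_O\Big(\sum_{|\alpha|\le m}|a^\alpha\partial^\alpha f|^q\Big)^{p/q}dP\bigg)^{1/p}.$$
For $q=p$ this is the space $W^{m,p}(O,P)$ of [9]. For $q=2$ it is their second space $\mathscr W^{m,p}(O,P)$, with an equivalent norm.

**Theorem 1 ($H=W$).** *For every nonempty open $O$, the functions $g\in W$ that are infinitely Fréchet differentiable on $O$ and satisfy*
$$\sup_V\sum_{|\alpha|\le k}|a^\alpha\partial^\alpha g|^s<\infty\qquad\text{for all }V\Subset O,\ k\in\mathbb N,\ s\in[1,\infty)\tag{2}$$
*are dense in $W$.*

For Fréchet-smooth $g$, condition (2) is exactly membership in the class $C^\infty_{\mathscr F}(O,loc)$ of [9]. So the case $q=p$ is precisely [9, Theorem 1.1].

The set $O$ satisfies the *strong segment condition* if for each $x\in\partial O$ there are a neighbourhood $U$ of $x$ and a vector $y\neq0$ such that $\sum_i y_i^2/a_i^4<\infty$ and
$$(\overline O\cap U)+sy\subset O\qquad(0<s<1).$$

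**Theorem 2.** *If $O$ satisfies the strong segment condition, then $\mathcal C$ is dense in $W$.*

The case $q=p$ is [9, Theorem 1.2].

### Previous work

The Euclidean theorem is due to Meyers and Serrin [8]. For Gaussian measures on the whole space, see Bogachev [2, Chapter 5]. Hino proved the density of cylindrical functions for $m=1$, $p=2$ on convex sets with nonempty interior [5] and on $H$-convex, $H$-open sets [6]; see also [3].

Theorems 1 and 2 are due to Wang, Yu, Zhang, Zhang and Zhao [9]. They prove them for $q=p$ and note that the proofs adapt to $q=2$. I know of no other proof of Theorem 1. Theirs has four stages.

1. It truncates to a compact set [9, Proposition 2.11, Lemma 2.30]. Compactly supported cutoffs on $\ell^2$ are discontinuous. To multiply by them, the authors prove a slicing theorem for weak derivatives and enlarge the test class [9, Lemmas 2.17–2.19].
2. It constructs a smooth partition of unity on $O$, using Faà di Bruno estimates [9, Lemmas 2.5–2.7, Theorem 2.8].
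3. It approximates each piece by cylindrical functions [9, Proposition 2.29, Lemma 3.1].
4. It restores the supports with a second family of cutoffs, and proves by compactness that only finitely many of these meet each $V\Subset O$ [9, Lemmas 2.12–2.13].

### What is new

The contribution is a proof of Theorem 1 without stages 1, 2 and 4. They are replaced by two observations.

* A smooth bump function of the tail $x-\pi_nx$ confines $f$, up to a small error, to a thin tube around $\mathbb R^n$. Inside the tube, a Euclidean cutoff separates any given $V\Subset O$ from the boundary. This yields $f\approx g+\omega f$, where $g$ is cylindrical and $\omega$ is smooth and vanishes on $V$.
* Substituting this relation into itself gives the approximant
$$g_1+\omega_1g_2+\omega_1\omega_2g_3+\cdots.$$
This series terminates on every $V\Subset O$, whatever the supports of the $g_j$.

Stage 3 is the standard conditional-expectation argument (compare [2, Proposition 5.4.5]). We keep it and prove it as Lemma 3. Concentration near finite-dimensional subspaces is familiar from probability theory [4], and the iteration is a successive correction of Mittag-Leffler type.

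No result of [9] is used. The proof of Theorem 1 needs only calculus, basic measure theory and mollification in $\mathbb R^n$.

## 2. Three elementary lemmas

We record the derivatives of a function in its Taylor jet
$$Jf(x)=\sum_{|\alpha|\le m}\frac{a^\alpha\partial^\alpha f(x)}{\alpha!}\,t^\alpha .$$
This is a formal series in $t_1,t_2,\dots$, and such series are multiplied modulo terms of degree greater than $m$. Write $|A|_q$ for the $\ell^q$ norm of the coefficients of $A$. Multiplication by a monomial does not increase this norm, so
$$|AB|_q\le|A|_1\,|B|_q.\tag{3}$$

For a Borel set $S$, let $L(S)$ be the space of measurable series-valued functions $F$ with
$$\|F\|_S=\Big(\int_S|F|_q^p\,dP\Big)^{1/p}<\infty .$$
Since $1\le\alpha!\le m!$, we may use $\|f\|_W=\|Jf\|_O$ as the norm of $W$.

Let $\mathcal A$ be the set of Fréchet-smooth functions $\sigma:X\to\mathbb R$ such that, for every $k\ge0$, both $\|D^k\sigma\|$ and $\sum_{|\alpha|\le k}|a^\alpha\partial^\alpha\sigma|$ are bounded on $X$. Put
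$$M(\sigma)=\sup_X|J\sigma|_1.$$
The set $\mathcal A$ is translation invariant and contains $\mathcal C$ and the constants. It is an algebra, by the Leibniz rule and (3) with $k$ in place of $m$.

**Lemma 1 (product rule).** *Let $\sigma\in\mathcal A$, $f\in W$ and $u=\sigma f$.*

*(a) We have $u\in W$ and $Ju=J\sigma\,Jf$, so $\|u\|_W\le M(\sigma)\|f\|_W$. Also $\mathcal A\subset W$, with classical derivatives as weak derivatives.*

*(b) If $\operatorname{supp}\sigma\Subset O$, then $u$ also satisfies (1) for all $n$, all $\phi\in C_c^\infty(\mathbb R^n)$ and all $\alpha\in\mathbb N_0^n$ with $|\alpha|\le m$.*

*Proof.* The operators $\delta_i$ commute and preserve $\mathcal D(O)$. Hence (1) gives
$$\int_O\partial^\gamma f\;\delta_i\zeta\,dP=-\int_O\partial_i\partial^\gamma f\;\zeta\,dP\qquad(|\gamma|<m,\ \zeta\in\mathcal D(O)).$$
Take $\phi\in\mathcal D(O)$ in case (a). In case (b), take $\phi\in C_c^\infty(\mathbb R^n)$ and $i\le n$. In both cases $\zeta=\phi\,\partial^\beta\sigma$ lies in $\mathcal D(O)$, because $\sigma$ has bounded Fréchet derivatives. Since $\delta_i\zeta=\partial^\beta\sigma\,\delta_i\phi+\phi\,\partial_i\partial^\beta\sigma$, we obtain
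$$\int_O\partial^\beta\sigma\,\partial^\gamma f\;\delta_i\phi\,dP=-\int_O\big(\partial_i\partial^\beta\sigma\,\partial^\gamma f+\partial^\beta\sigma\,\partial_i\partial^\gamma f\big)\phi\,dP .$$
The function $\delta_i\phi$ lies in the same class as $\phi$, so we may iterate. This gives (1) for $u$, with $\partial^\alpha u$ given by the Leibniz formula. That formula says $Ju=J\sigma\,Jf$, and (3) gives the bound.

Finally, $\int_O\delta_i\phi\,dP=0$ for $\phi\in\mathcal D(O)$, as one sees by integrating first in $x_i$. So the constant $1$ has vanishing weak derivatives of positive order. Taking $f=1$ gives the last assertion of (a). ∎

A *bump of radius $r$* is a function $b(x)=\chi(\|x\|^2)$, where $\chi\in C_c^\infty((-r^2,r^2))$ equals $1$ near $0$. The associated *tail cutoffs of radius $r$* are
$$\tau_n(x)=b(x-\pi_nx).$$

**Lemma 2 (tail cutoffs).** *The functions $b$ and $\tau_n$ belong to $\mathcal A$, and $J\tau_n\,F\to F$ in $L(S)$ for every $F\in L(S)$. The same holds with $b(x/n)$ in place of $\tau_n$.*

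*Proof.* The Fréchet derivatives of $b$ are bounded, by the chain rule. The jet $Jb(x)$ is the Taylor expansion in $t$ of
$$b\big(x+(a_it_i)_i\big)=\chi(\|x\|^2+A),\qquad A=\sum_i(2a_ix_it_i+a_i^2t_i^2).$$
Each coefficient involves only finitely many of the $t_i$, so ordinary calculus gives
$$Jb(x)=\sum_{l=0}^m\frac{\chi^{(l)}(\|x\|^2)}{l!}\,A^l .$$
This vanishes if $\|x\|\ge r$. Otherwise $|A|_1\le2r\|a\|+\|a\|^2$ by Cauchy–Schwarz. Thus $M(b)<\infty$ by (3). As $m$ is arbitrary, $b\in\mathcal A$.

The jet $J\tau_n(x)$ is obtained from $(Jb)(x-\pi_nx)$ by setting $t_1=\dots=t_n=0$. Hence $\tau_n\in\mathcal A$ and $M(\tau_n)\le M(b)$. For fixed $x$ we have $x-\pi_nx\to0$, so $J\tau_n(x)=1$ for all large $n$. The convergence now follows from (3) and dominated convergence.

The jet of $x\mapsto b(x/n)$ is obtained from $(Jb)(x/n)$ by replacing $t$ with $t/n$, and the same argument applies. ∎

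**Lemma 3 (cylindrical approximation).** *If $f\in W$, $\sigma\in\mathcal A$ and $\operatorname{supp}\sigma\Subset O$, then $u=\sigma f$ lies in the closure of $\mathcal C$ in $W$.*

*Proof.* Extend $u$ and its derivatives by zero to $X$. Let $E_n$ denote Gaussian integration in the variables $x_{n+1},x_{n+2},\dots$. For $F=\sum_\alpha F_\alpha t^\alpha\in L(X)$, put
$$T_nF=\sum_{\alpha\in\mathbb N_0^n,\ |\alpha|\le m}(E_nF_\alpha)\,t^\alpha .$$
By Jensen's inequality, $T_n$ is a contraction of $L(X)$. If $F$ has finitely many nonzero coefficients, each depending on finitely many variables, then $T_nF=F$ for large $n$. Such $F$ are dense, since $p,q<\infty$ and the coordinates generate the Borel $\sigma$-algebra. Hence $T_nJu\to Ju$.

Fix $n$, and let $w$ be the Gaussian density of $(x_1,\dots,x_n)$. For $\phi\in C_c^\infty(\mathbb R^n)$ and $\alpha\in\mathbb N_0^n$ with $|\alpha|\le m$, we have $w\,\delta^\alpha\phi=\partial^\alpha(w\phi)$. Lemma 1(b) and Fubini's theorem therefore give
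$$\int_{\mathbb R^n}E_nu\;\partial^\alpha(w\phi)\,dz=(-1)^{|\alpha|}\int_{\mathbb R^n}E_n\partial^\alpha u\;w\phi\,dz .$$
As $w\phi$ ranges over all of $C_c^\infty(\mathbb R^n)$, the functions $E_n\partial^\alpha u$ are the distributional derivatives of $E_nu$.

These finitely many functions lie in $L^p(w\,dz)$ and vanish outside a ball, so they lie in $L^p(dz)$. The mollifications of $E_nu$ thus belong to $C_c^\infty(\mathbb R^n)$, and their derivatives converge to $E_n\partial^\alpha u$ in $L^p(dz)$. Since $w$ is bounded, their jets converge to $T_nJu$ in $L(X)$. ∎

## 3. Proof of Theorem 1

Fix $f\in W$.

**Step 1.** *For every $V\Subset O$ and $\eta>0$ there are $g\in\mathcal C$ and $\omega\in\mathcal A$ such that*
$$\omega=0\ \text{ on }V,\qquad\|f-g-\omega f\|_W<\eta .$$

Choose $r,R>0$ such that $d\ge4r$ and $\|x\|\le R$ on $V$. By Lemmas 1 and 2, we can fix a tail cutoff $\tau=\tau_n$ of radius $r$ with $\|f-\tau f\|_W<\eta/2$.

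Next choose $\psi\in C_c^\infty(\mathbb R^n)$ that vanishes where $d\le2r$ and equals $1$ on the compact set
$$K=\{z\in\mathbb R^n:\ \|z\|\le R,\ d(z)\ge3r\}.$$
Write $\tau=\sigma+\omega$, where
$$\sigma(x)=\psi(\pi_nx)\,\tau(x),\qquad\omega(x)=\big(1-\psi(\pi_nx)\big)\,\tau(x).$$
Both functions lie in $\mathcal A$. Wherever $\tau(x)\neq0$ we have $\|x-\pi_nx\|<r$, and hence $|d(x)-d(\pi_nx)|<r$. This has two consequences.

* If $x\in V$ and $\tau(x)\ne0$, then $\pi_nx\in K$. Thus $\omega=0$ on $V$.
* If $\sigma(x)\ne0$, then $d(x)>r$, and $x$ is within distance $r$ of the bounded set $\operatorname{supp}\psi\subset\mathbb R^n$. Thus $\operatorname{supp}\sigma\Subset O$.

By Lemma 3 there is $g\in\mathcal C$ with $\|\sigma f-g\|_W<\eta/2$. Step 1 follows, because
$$f-g-\omega f=(f-\tau f)+(\sigma f-g).$$

**Step 2: iteration.** Let $\varepsilon>0$ and put
$$V_j=\{x:\ \|x\|<j,\ d(x)>1/j\}\Subset O .$$
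These open sets increase to $O$, and every $V\Subset O$ lies in one of them.

Start with $\Omega_0=1$. Given $\Omega_{j-1}\in\mathcal A$, use Step 1 to choose $g_j\in\mathcal C$ and $\omega_j\in\mathcal A$ with
$$\omega_j=0\ \text{ on }V_j,\qquad M(\Omega_{j-1})\,\|f-g_j-\omega_jf\|_W\le2^{-j}\varepsilon .$$
Put $\Omega_j=\Omega_{j-1}\omega_j$, and define
$$g=\sum_{j\ge1}\Omega_{j-1}\,g_j\qquad\text{on }O.$$

On $V_k$ we have $\Omega_j=0$ for all $j\ge k$. So on $V_k$ the function $g$ equals its $k$-th partial sum $G_k\in\mathcal A$. Therefore $g$ is Fréchet smooth on $O$ and satisfies (2) for $s=1$, hence for all $s\ge1$. Every test function is supported in some $V_k$, so by Lemma 1(a) the classical derivatives of $g$ satisfy (1).

Telescoping gives
$$f-G_k-\Omega_kf=\sum_{j=1}^k\Omega_{j-1}\,(f-g_j-\omega_jf).$$
By Lemma 1(a), the right side has norm at most $\varepsilon$. On the open set $V_k$, the jet of the left side is $Jf-Jg$. Hence $\|Jf-Jg\|_{V_k}\le\varepsilon$ for every $k$. By monotone convergence, $g\in W$ and $\|f-g\|_W\le\varepsilon$. ∎

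## 4. Proof of Theorem 2

Call $F$ *approximable on $S$* if it lies in the closure of $\{Jg:g\in\mathcal C\}$ in $L(S)$. We first show that this property is local. The end of the proof is the argument behind Kuratowski's intersection theorem [7].

**Lemma 4.** *Let $S$ be a Borel set and $F\in L(S)$. Suppose that every $x\in\overline S$ is the centre of an open ball $B$ such that $F$ is approximable on $S\cap B$. Then $F$ is approximable on $S$.*

*Proof.* The hypothesis holds trivially at points outside $\overline S$. By the Lindelöf property, there are translated bumps $\sigma_1,\sigma_2,\dots$, with $\sigma_i$ supported in such a ball $B_i$, for which the interiors of the sets $\{\sigma_i=1\}$ cover $X$.

For every $\rho\in\mathcal A$, the function $J(\sigma_i\rho)\,F$ is approximable on $S$. Indeed, take $g_n\in\mathcal C$ with $Jg_n\to F$ in $L(S\cap B_i)$. Then $J(\sigma_i\rho g_n)\to J(\sigma_i\rho)\,F$ in $L(S)$. Each $\sigma_i\rho g_n\in\mathcal A$ has bounded support, so its jet is approximable on $X$, by Lemma 3 with $O=X$ and $f=1$.

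Let $\varepsilon>0$. By Lemma 2, choose a bump $\theta_0$ with $\|F-J\theta_0\,F\|_S<\varepsilon$. By Lemma 2 again, successively multiply $\theta_{k-1}$ by a tail cutoff of radius $1/k$ to obtain $\theta_k$ that still satisfies $\|F-J\theta_k\,F\|_S<\varepsilon$. We claim that, for some $k$,
$$\theta_k\prod_{i\le k}(1-\sigma_i)\equiv0.\tag{4}$$

Otherwise, pick for each $k$ a point $x_k$ at which this product is nonzero. The sequence $(x_k)$ is bounded. For each $j$, its terms with $k\ge j$ lie within $1/j$ of one finite-dimensional subspace. It is therefore totally bounded and has a cluster point. Some $\sigma_i$ equals $1$ near that point, whereas $\sigma_i(x_k)\ne1$ for all $k\ge i$. This contradiction proves (4).

Expanding (4) gives $\theta_k=\sum_{i\le k}\sigma_i\rho_i$ with $\rho_i\in\mathcal A$. Hence $J\theta_k\,F$ is approximable on $S$. As $\varepsilon$ is arbitrary, so is $F$. ∎

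We now use the classical inward translation ([1, Chapter 3]), as does [9]. Let $y^*=(y_i/a_i^2)_i\in\ell^2$. The Cameron–Martin formula [2, Corollary 2.4.3] states that, for Borel $h\ge0$,
$$\int h(x+sy)\,dP(x)=\int h(x)\,e^{\,s\langle x,y^*\rangle-s^2\langle y,y^*\rangle/2}\,dP(x).$$
The density is bounded on bounded sets, uniformly for $0\le s\le1$. Write $F_s=F(\cdot+sy)$ for $F\in L(X)$. Then for every bounded Borel set $S$,
$$\|F_s\|_S\le C_{S,y}\|F\|_{S+sy}\quad(0\le s\le 1),\qquad\lim_{s\downarrow0}\|F_s-F\|_S=0.\tag{5}$$
The limit holds for bounded continuous $F$ by dominated convergence. It extends to all $F\in L(X)$ by density and the first bound.

*Proof of Theorem 2.* Let $f\in W$, and let $F$ be $Jf$ extended by zero. By Lemma 4, it suffices to show that each $x\in\overline O$ is the centre of a ball $B$ such that $F$ is approximable on $O\cap B$.

If $x\in O$, apply Lemma 3 with $\sigma$ a small bump centred at $x$.

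If $x\in\partial O$, take $U$ and $y$ from the strong segment condition. Choose a ball $B$ centred at $x$ with $\overline B\subset U$, and put $S=O\cap B$. Fix $0<s<1$.

For each $z\in\overline S$ we have $z+sy\in O$. By the first case, $F$ is approximable on a ball centred at $z+sy$. Since $\mathcal C$ is translation invariant, the bound in (5) shows that $F_s$ is approximable on a ball centred at $z$. By Lemma 4, $F_s$ is approximable on $S$. Letting $s\downarrow0$ in (5) shows that $F$ is approximable on $S$. ∎

## References

[1] R. A. Adams and J. J. F. Fournier, *Sobolev Spaces*, 2nd ed., Academic Press, 2003.

[2] V. I. Bogachev, *Gaussian Measures*, American Mathematical Society, 1998.

[3] V. I. Bogachev, A. Yu. Pilipenko and A. V. Shaposhnikov, Sobolev functions on infinite-dimensional domains, *J. Math. Anal. Appl.* 419 (2014), 1023–1044; arXiv:1309.5475.

[4] A. de Acosta, Existence and convergence of probability measures in Banach spaces, *Trans. Amer. Math. Soc.* 152 (1970), 273–298.

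[5] M. Hino, On Dirichlet spaces over convex sets in infinite dimensions, *Contemp. Math.* 317 (2003), 143–156.

[6] M. Hino, Dirichlet spaces on $H$-convex sets in Wiener space, *Bull. Sci. Math.* 135 (2011), 667–683; arXiv:1105.3300.

[7] K. Kuratowski, Sur les espaces complets, *Fund. Math.* 15 (1930), 301–309.

[8] N. G. Meyers and J. Serrin, $H=W$, *Proc. Nat. Acad. Sci. U.S.A.* 51 (1964), 1055–1056.

[9] Z. Wang, J. Yu, F. Zhang, X. Zhang and S. Zhao, Sobolev spaces in infinite dimensions, arXiv:2602.04136 (2026).
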